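\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\hd}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\sub}[1]{\medskip\noindent\textit{#1}}
\newcommand{\rf}[1]{\par\noindent[#1]}

\begin{document}

\begin{center}
\textbf{Sequential regular variation: the exact scope of Kendall's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hd{Abstract.} Kendall's theorem derives the regular variation of $f$ from the convergence of $a_nf(\lambda x_n)$ for $\lambda$ in a test set $B$. Bingham and Ostaszewski proved it, with essential limits, for Baire $f$, non-meagre Baire $B$ and admissible $\{x_n\}$. We find the necessary and sufficient condition on the sequence and the test set, and show that under it $f$ equals a regularly varying function off one meagre set. The criterion extends to the de Haan, Beurling and general settings and to matrix normings, and has an exact measure counterpart. For measurable $f$ and admissible sequences the theorem holds off a set of density zero, and no rate is possible. The category criterion is complete coanalytic, so no Borel condition on the sequence can replace it.

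\hd{Keywords.} Kendall's theorem, regular variation, general regular variation, croftian theorems, convergence of types, category-measure duality.

\hd{Classification}: 26A12, 26A03, 39B22, 03E15.

\hd{1. Introduction.}

Our subject is the passage from sequential to continuous limits in \textit{regular variation}; the general reference is [BinGT], cited as BGT. A positive function $f$ on $\R_+:=(0,\infty)$ is regularly varying in the sense of \textit{Karamata}, with index $\kappa$, if as $x\to\infty$
\begin{equation}
f(\lambda x)/f(x)\to\lambda^\kappa\qquad(\text{locally uniformly in }\lambda>0).\tag{$K$}
\end{equation}
In the \textit{Beurling} setting $\lambda x$ gives way to $x\circ_\varphi t:=x+t\varphi(x)$, for an auxiliary function $\varphi$ [BinO2]. These theories and that of \textit{de Haan} (BGT Ch.~3) are all instances of \textit{general regular variation} [BinO3]:
\begin{equation}
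[f(x\circ_\varphi t)-f(x)]/h(x)\to K(t)\qquad(\text{locally uniformly in }t).\tag{$GRV$}
\end{equation}

The sequential theory starts with Croft [Cro] and Kingman [Kin1,2], who deduced the existence of $\lim f(x)$ from that of limits along dilates of one sequence. For that problem, the test sets were studied by Vinokurov [Vin] and the sequences by Feh\'er, Laczkovich and Tardos [FehLT]. Kendall [Ken] obtained ($K$) for continuous $f$ from the \textit{Kendall condition}
\begin{equation}
a_nf(\lambda x_n)\to g(\lambda)\in(0,\infty)\qquad(\lambda\in B),\tag{$KC$}
\end{equation}
in which the constants $a_n>0$ and the limit $g$ are unspecified. The work closest to ours is that of Bingham and Ostaszewski [BinO4] (cited in its arXiv numbering). They extend Kendall's theorem to \textit{Baire} functions, meaning those with the Baire property, and treat the other settings above. For measurable functions they replace the sequence by the rationals.

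These versions of Kendall's theorem give sufficient conditions, and all require the points $x_n$ to become dense in a suitable scale. We determine exactly the pairs $(\{x_n\},B)$ for which the theorem is true, and strengthen its conclusion. The pairs turn out to be those for which $f(\lambda x_n)\to0$ on $B$ forces a continuous $f$ to tend to $0$. So the unknown $a_n$ and $g$ cost nothing, even when the sequence has large gaps and $B$ is disconnected.

We treat category and measure together. \textit{Negligible} means meagre or null, as the case may be, and \textit{q.e.} means off a negligible set. A non-negligible set is not assumed Baire/measurable unless we say so. For Baire/measurable $X\subseteq\R$, let $X^*$ be the set of points near which $X$ is comeagre, resp.\ the set of density points of $X$. We use three standard facts (see [Oxt] and [Kec, \S\S\,8, 17, 29]); in the first two $X,Y$ are Baire/measurable.

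\medskip\noindent(F1) $X\triangle X^*$ is negligible. If $t\in X^*\cap Y^*$, then $X\cap Y$ is non-negligible in every neighbourhood of $t$.

\noindent(F2) (Steinhaus, Piccard.) If $X$ is non-negligible, so is $X\cap(X-d)\cap(X-d')$ for all small $d,d'$.

\noindent(F3) Any $B\subseteq\R$ has a \textit{hull}: a Baire/measurable $\hat B\supseteq B$ such that a Baire/measurable $Z\subseteq\hat B$ is negligible whenever $Z\cap B$ is.

\medskip
We also need the following tool, whose category half is Osgood's argument.

\hd{Proposition 1 (Perturbation Lemma).} \textit{Let $u_k:\R\to\mathbb C^p$ be Baire/measurable, with $u_k\to u$ q.e.\ on a Baire/measurable set $B$. Let $\theta_k$ be uniformly bi-Lipschitz homeomorphisms of $\R$ with $\theta_kt\to t+d$ for all $t$. Then, along a subsequence, $u_k(\theta_kt)\to u(t+d)$ q.e.\ on $B-d$.}

\hd{Proof.} Multiplying by $\mathbf 1_B$, and adjoining $\mathbf 1_B$ as a further coordinate, we may take $B=\R$.

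\textit{Category.} Take a comeagre $H$ on which $u_k\to u$ and such that each $u_k|H$ is continuous. For each $\varepsilon>0$ the sets
\[
Z(\varepsilon,N):=\{s\in H:|u_j(s)-u_k(s)|\le\varepsilon\text{ for all }j,k\ge N\}
\]
are closed in $H$ and cover $H$. Their boundaries in $H$ are nowhere dense. Removing these, for rational $\varepsilon$ and all $N$, leaves a comeagre $H_0$. Suppose $s_k\in H$ and $s_k\to s\in H_0$. If $s\in Z(\varepsilon,N)$, then $s_k\in Z(\varepsilon,N)$ for large $k$, and so
\[
|u_k(s_k)-u(s)|\le2\varepsilon+|u_N(s_k)-u_N(s)|.
\]
Hence $u_k(s_k)\to u(s)$. For q.e.\ $t$ this applies with $s=t+d$ and $s_k=\theta_kt$.

\textit{Measure.} Given a compact interval $I$, choose another, $I'$, containing $I+d$ and every $\theta_kI$. The theorems of Egorov and Luzin give a continuous $\tilde u$ and a set $W$ with $|W|<\varepsilon$ such that $u_k\to u=\tilde u$ uniformly on $I'\setminus W$. Also $\theta_kt\to t+d$ uniformly on $I$. So for large $k$ we have $|u_k(\theta_kt)-u(t+d)|<\varepsilon$ on $I$, off the set $\theta_k^{-1}W\cup(W-d)$, whose measure is $O(\varepsilon)$ uniformly in $k$. This gives convergence locally in measure, and so a.e.\ along a subsequence. $\square$

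\bigskip
The main result, Theorem 1, is stated in \S\,2. The croftian combinatorics is in \S\,3. In \S\,4 we prove a theorem for matrix normings (Th.~2) and deduce Theorem 1. The Beurling and general settings follow in \S\,5 (Th.~3), and measure versions in \S\,6 (Th.~1M, Th.~4). In \S\,7 we find the descriptive character of the criterion (Th.~5), and \S\,8 contains complements.

\hd{2. The criterion: the Karamata setting.}

As in [BinO4], a positive sequence is \textit{admissible} if $\limsup x_n=\infty$ and $\limsup x_{n+1}/x_n=1$. Call $f$ \textit{quasi regularly varying} if, for some $\kappa$ and each $\lambda>0$, $f(\lambda x)/f(x)\to\lambda^\kappa$ as $x\to\infty$ off a negligible set, which may depend on $\lambda$. In this section $f:\R_+\to\R_+$, and negligible means meagre. The results to be improved are these.

\hd{Theorem K} ([Ken, Th.~16]; BGT Th.~1.9.2). \textit{If ($KC$) holds with $\{x_n\}$ admissible, $B$ an interval and $f,g$ continuous, then $f$ is regularly varying.}

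\hd{Theorem BO} [BinO4, Th.~1]. \textit{If ($KC$) holds with $\{x_n\}$ admissible, $B$ a non-meagre Baire set and $f$ Baire, then $f$ is quasi regularly varying.}

\bigskip
The value $f(y)$ enters ($KC$) only at the ratios $\lambda=y/x_n$. The criterion concerns where these accumulate.

\hd{Definition 1.} For a sequence $\y=\{y_k\}$ tending to $\infty$, let $\Lambda(\y)$ be the set of $\lambda>0$ each of whose neighbourhoods contains ratios $y_k/x_n$ with $k$ arbitrarily large.

\hd{Theorem 1.} \textit{For any positive sequence $x_n\to\infty$ and any set $B\subseteq\R_+$, the following are equivalent.}

\noindent(i) \textit{$B\cap\Lambda(\y)$ is non-meagre for every sequence $y_k\to\infty$.}

\noindent(ii) \textit{Every Baire $f$ satisfying ($KC$) coincides, off a meagre set, with a regularly varying function $R$.}

\noindent(iii) \textit{Every Baire $f$ satisfying ($KC$) is quasi regularly varying.}

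\noindent(iv) \textit{Every continuous $f$ satisfying ($KC$) is regularly varying.}

\noindent(v) \textit{Every $C^\infty$ function $f$ with $f(\lambda x_n)\to1$ for all $\lambda\in B$ is regularly varying.}

\noindent\textit{When these hold, $R$ in} (ii) \textit{may be chosen so that, with $\kappa$ its index and one constant $c>0$,}
\[
g(\lambda)=c\lambda^\kappa\quad\text{q.e.\ on }B,\qquad a_n\sim c/R(x_n).
\]
\textit{If $f$ is continuous from at least one side at each point, one may take $R=f$.}

\bigskip
The proof is given in \S\,4. We first draw some consequences.

\hd{Corollary.} (a) \textit{For admissible $\{x_n\}$,} (ii) \textit{holds for every non-meagre $B$.}

\noindent(b) \textit{For meagre $B$,} (ii)--(v) \textit{fail for every sequence $x_n\to\infty$.}

\noindent(c) \textit{For $x_n\uparrow\infty$,} (ii)--(v) \textit{hold for all open intervals $B$ iff $x_{n+1}/x_n\to1$.}

\noindent(d) \textit{If $x_n$ runs through the integers with leading decimal digit $1$, and $B=(a,b)$, then} (ii)--(v) \textit{hold iff $b>5a$.}

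\hd{Proof.} (a) The successive record values of an admissible sequence increase to $\infty$ with ratios tending to $1$. For this subsequence $\Lambda(\y)=\R_+$ for every $\y$. Part (b) is immediate. (c) Sufficiency is (a). If $x_{n_k+1}/x_{n_k}\ge r>1$ with $n_k\to\infty$, take $y_k=x_{n_k}$; then $\Lambda(\y)$ misses $(1/r,1)$. (d) Any $\y$ has a subsequence with $y_k/10^{j_k}\to s>0$, for some integers $j_k$. For this subsequence $\Lambda=\bigcup_{j\in\mathbb Z}10^js\,[\frac12,1]$. Every $s$ occurs, and the gaps of this set have end-points in the ratio $5$. $\square$

\bigskip
Part (a) contains Theorem BO. It gives a single exceptional set for all $\lambda$, and locally uniform convergence. By (b) the test set cannot be thinned to a meagre one, a possibility raised in [BinO4, \S\,9.5]; compare [Vin]. The sequence in (d) has $\limsup x_{n+1}/x_n=5$, so neither Theorem K nor Theorem BO applies to it.

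\hd{3. Croftian combinatorics.}

We now work additively. To cover the Beurling setting as well, we allow maps that are only asymptotically translations.

\hd{Definition 2.} A \textit{sampling scheme} is a sequence of increasing bijections $T_n$ of $\R$, with $T_n$ and $T_n^{-1}$ both $2$-Lipschitz, such that the numbers $c_n:=T_n0$ are unbounded above and
\[
T_nt-c_n\to t\qquad\text{as }c_n\to\infty\qquad(t\in\R).
\]

This convergence is automatically locally uniform, and $|T_nt-c_n|\le2|t|$. All limits in $n$ are from now on taken as $c_n\to\infty$, that is, along the sets $\{n:c_n>Y\}$. If the sequence $\{c_n\}$ tends to $\infty$ these are ordinary limits. The convention also covers limits through the rationals.

Put $S(y):=\{T_n^{-1}y:n\in\mathbb N\}$ and, for $y_k\to\infty$,
\[
\Lambda(\y):=\bigcap_m\overline{\bigcup_{k\ge m}S(y_k)}\quad(\text{category}),\qquad
\Lambda(\y):=\bigcap_m\bigcup_{k\ge m}\overline{S(y_k)}\quad(\text{measure}).
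\]
The two cases differ only in the position of the closure. The \textit{covering condition} on $B\subseteq\R$ is
\begin{equation}
B\cap\Lambda(\y)\text{ is non-negligible for every sequence }y_k\to\infty.\tag{$C$}
\end{equation}
For $T_nt=t+\log x_n$, in the category case, this is Theorem 1(i) after taking logarithms.

The category half of the next result uses Kingman's method and belongs with [Kin2], [Vin], [FehLT] and [BinO1]; we claim no novelty for it.

\hd{Proposition 2.} (a) \textit{Assume ($C$). If $\Delta\ge0$ is Baire/measurable and $\Delta(T_nt)\to0$ q.e.\ on $B$, then $\Delta(y)\to0$ as $y\to\infty$ off a negligible set.}

\noindent(b) \textit{If ($C$) fails, there are $y_k$ with $y_{k+1}>y_k+4$, numbers $0<r_k<1/k$, and a $C^\infty$ function $\beta:\R\to[0,1]$, equal to $1$ at each $y_k$ and to $0$ off the intervals $J_k:=(y_k-r_k,y_k+r_k)$, such that $\beta(T_nt)\to0$ q.e.\ on $B$. In the category case, if $\{c_n\}$ tends to $\infty$, this can be arranged for all $t\in B$.}

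\hd{Proof.} (a) Fix $\varepsilon>0$ and put $E:=\{\Delta>\varepsilon\}$. It is enough to show that $E$ is negligible in some half-line $[Y,\infty)$, and then to take the union over $\varepsilon=1/j$. Otherwise $E^*$ contains a sequence $y_k\to\infty$. We show that for q.e.\ $t\in\Lambda(\y)$ there are arbitrarily large points $T_nt$ in $E$. In view of ($C$), this contradicts the hypothesis.

\textit{Category.} Take open intervals $I_k\ni y_k$, of length at most $1$, in which $E$ is comeagre. The open set $V_m:=\bigcup_{k\ge m}\bigcup_nT_n^{-1}I_k$ has $\Lambda(\y)$ in its closure, so $\Lambda(\y)\setminus V_m$ is nowhere dense. Thus q.e.\ $t\in\Lambda(\y)$ lies in every $V_m$ and in none of the meagre sets $T_n^{-1}(I_k\setminus E)$, as required.

\textit{Measure.} Put $W_k:=\bigcup_nT_n^{-1}(E\cap(y_k-1,y_k+1))$. Given $t\in\overline{S(y_k)}$ and $0<r<1/4$, choose $n$ with $|T_n^{-1}y_k-t|<r$. Then $T_n$ maps $(t-r,t+r)$ into $(y_k-4r,y_k+4r)$, so
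\[
|(t-r,t+r)\setminus W_k|\le2\,|(y_k-4r,y_k+4r)\setminus E|=o(r)\qquad(r\downarrow0).
\]
Hence $\overline{S(y_k)}\subseteq W_k^*$. By (F1), almost every $t\in\Lambda(\y)$ lies in infinitely many $W_k$.

(b) Take $\y$ with $B\cap\Lambda(\y)$ negligible. Passing to a subsequence only shrinks $\Lambda(\y)$, so we may assume $y_{k+1}>y_k+6$. If $T_nt\in J_k$ for some $n$, then $t$ lies in
\[
O_k:=\{t:\dist(t,S(y_k))<2r_k\}.
\]
In the category case take any $r_k\in(0,1/k)$; each $t\notin\Lambda(\y)$ lies in only finitely many $O_k$. In the measure case require also that $O_k\setminus\overline{S(y_k)}$ have measure less than $2^{-k}$ in $[-k,k]$. By the Borel--Cantelli lemma the same conclusion holds for almost every $t\notin\Lambda(\y)$. For such $t$, and any $\beta$ as described, $\beta(T_nt)=0$ once $c_n$ is large.

For the last assertion, cover $B\cap\Lambda(\y)$ by an increasing sequence of compact nowhere dense sets $N_k$. The union $\bigcup_nT_nN_k$ is locally finite, hence nowhere dense. Replace $J_k$ by a subinterval missing it, and $y_k$ by the new centre. Then for $t\in N_j$ no $T_nt$ lies in a $J_k$ with $k\ge j$. $\square$

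\bigskip
To control the norming constants we need only a consequence of ($C$).

\hd{Definition 3.} Put $\Gamma:=\{c_n:n\in\mathbb N\}$. A closed set $L\subseteq\R$, possibly empty, is a \textit{limit set}, \textit{generated} by $y_k\to\infty$, if $\dist(t,y_k-\Gamma)\to\dist(t,L)$ for all $t$.

\bigskip
By the Arzel\`a--Ascoli theorem, every $y_k\to\infty$ has a subsequence generating a limit set. Each $l\in L$ is the limit of $y_k-c_{n_k}$ for suitable $n_k$. Translates of limit sets are limit sets. Also $\Lambda(\y)\subseteq L$ in both cases: if $T_{n_k}t_k=y_k$ and $t_k\to t$ along a subsequence, then $y_k-c_{n_k}\to t$ along it. So ($C$) implies the \textit{weak covering condition}
\begin{equation}
B\cap L\text{ is non-negligible for every limit set }L.\tag{$W$}
\end{equation}
If $y_k-c_{n_k}\to l$, then $|T_{n_k}^{-1}y_k-l|\le2|y_k-T_{n_k}l|\to0$. So in the category case $\Lambda(\y)=L$, and ($W$) is equivalent to ($C$). If $\dist(y,\Gamma)\to0$ as $y\to\infty$, the only limit set is $\R$, and ($W$) says just that $B$ is non-negligible.

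\hd{4. Matrix normings.}

One theorem will serve for all the settings. Let $\mathbb K$ be $\R$ or $\mathbb C$, and let $G$ be a closed subgroup of $GL_p(\mathbb K)$. Fix a sampling scheme, a Baire/measurable $F:\R\to\mathbb K^p$ and matrices $A_n\in G$. The Kendall condition becomes
\begin{equation}
g_n(t):=A_nF(T_nt)\to g(t)\qquad\text{q.e.\ on }B.\tag{$KM$}
\end{equation}
Call $g$ \textit{non-degenerate} if $\{t\in B:g(t)\in V\}$ is negligible for each proper linear subspace $V$. For $p=1$ this means $g\ne0$ q.e.

\hd{Theorem 2.} \textit{Assume ($C$) and ($KM$), with $g$ non-degenerate. Then there are a one-parameter subgroup $\{e^{tQ}\}$ of $G$, a vector $v$, a Borel map $A:\R\to G$ and a negligible set $E$ such that}

\noindent(a) \textit{$g(t)=e^{tQ}v$ q.e.\ on $B$;}

\noindent(b) \textit{$A_nA(c_n)^{-1}\to I$, and $A(y)A(y+t)^{-1}\to e^{tQ}$ as $y\to\infty$, locally uniformly in $t$;}

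\noindent(c) \textit{if $\tilde F(y):=F(y)$ off $E$ and $\tilde F(y):=A(y)^{-1}v$ on $E$, then as $y\to\infty$}
\begin{equation}
A(y)\tilde F(y+t)\to e^{tQ}v\qquad(\text{locally uniformly in }t).\label{main}
\end{equation}
\textit{If $F$ is continuous from at least one side at each point,} (\ref{main}) \textit{holds for $F$ itself.}

\bigskip
The proofs of Theorems K and BO apply a croftian theorem to the ratios $f(sx)/f(x)$. We instead determine the normings first, and use Proposition 2 once, at the end. Steps 1 and 2 below are a convergence-of-types argument, of the kind used for monotone functions by Balkema [Bal] and for operator normings in [MeeS]. The main point is Step 4, which carries local information across the gaps of both $B$ and $\Gamma$.

\hd{Proposition 3.} \textit{Parts} (a) \textit{and} (b) \textit{of Theorem 2 hold with ($W$) in place of ($C$).}

\hd{Proof.} The set $B'$ of all $t$ at which $g_n(t)$ converges is Baire/measurable, and so is the limit on it, which we still call $g$. By (F3), $\hat B\setminus B'$ is negligible and $g$ is non-degenerate on $\hat B\cap B'$. Replacing $B$ by this last set, we may take $B$ and $g$ Baire/measurable.

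\sub{Step 1: comparing two normings.} Call two index sequences $(n_k),(m_k)$ a \textit{$d$-pair} if $c_{n_k}\to\infty$ and $c_{m_k}-c_{n_k}\to d$. Let $D$ be the set of $d$ for which a $d$-pair exists and $B\cap(B-d)$ is non-negligible. We claim that for $d\in D$ there is $M(d)\in G$ with
\begin{equation}
g(t+d)=M(d)g(t)\qquad\text{q.e.\ on }B\cap(B-d),\label{shift}
\end{equation}
and that $P_k:=A_{n_k}A_{m_k}^{-1}\to M(d)$ for every $d$-pair.

Put $\theta_k:=T_{n_k}^{-1}T_{m_k}$. Then
\[
|\theta_kt-(t+d)|\le2|T_{m_k}t-T_{n_k}(t+d)|\to0,\qquad P_kg_{m_k}(t)=g_{n_k}(\theta_kt).
\]
By Proposition 1, any subsequence has a further one along which $g_{m_k}(t)\to g(t)$ and $P_kg_{m_k}(t)\to g(t+d)$ on a set $X$, obtained from $B\cap(B-d)$ by removing a negligible set. By non-degeneracy, $g(X)$ and $g(X+d)$ both span $\mathbb K^p$. Choosing $t_1,\dots,t_p\in X$ with $g(t_1),\dots,g(t_p)$ a basis, we see that $P_k$ converges along this subsequence. The limit satisfies (\ref{shift}), so it is invertible, and hence lies in $G$. By non-degeneracy again, (\ref{shift}) has only one solution. The claim follows.

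\sub{Step 2: the one-parameter group.} Take any limit set $L$. Each $d\in L-L$ has a $d$-pair, and $L$ and $B$ are non-negligible by ($W$). So by (F2), $D$ contains a neighbourhood of $0$. For small $d,d'$, applying (\ref{shift}) on the non-negligible set $B\cap(B-d)\cap(B-d-d')$ gives
\[
M(d+d')=M(d')M(d).
\]
If $d_j\to0$ in $D$, Step 1 lets us choose $n_j,m_j$ with
\[
c_{n_j}>j,\qquad|c_{m_j}-c_{n_j}-d_j|<1/j,\qquad\|A_{n_j}A_{m_j}^{-1}-M(d_j)\|<1/j.
\]
These form a $0$-pair, so $M(d_j)\to M(0)=I$. Thus $M$ is a continuous local homomorphism. Hence there are $Q$ and $\delta>0$ such that $d\in D$ and $M(d)=e^{dQ}$ for $|d|<\delta$. It follows that $e^{tQ}\in G$ for all $t$.

\sub{Step 3: the local form of $g$.} Put $\gamma(t):=e^{-tQ}g(t)$. For each $|d|<\delta$ we have $\gamma(t+d)=\gamma(t)$ q.e.\ on $B\cap(B-d)$. So $\gamma$ is q.e.\ constant on $B\cap J$ for each open interval $J$ of length $\delta$. Otherwise there would be non-negligible Baire/measurable $X,Y\subseteq B\cap J$ with $\gamma(X)\cap\gamma(Y)=\emptyset$. For $s\in X\cap X^*$, $s'\in Y\cap Y^*$ and $d:=s'-s$, the set $X\cap(Y-d)$ would then be non-negligible by (F1), a contradiction.

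For $t\in B^*$, let $w(t)$ be the constant belonging to $J=(t-\delta/2,t+\delta/2)$. Then $\gamma=w$ q.e.\ on $B$, and
\begin{equation}
w(t)=w(t')\qquad(t,t'\in B^*,\ |t-t'|<\delta/2).\label{loc}
\end{equation}

\sub{Step 4: chaining.} Fix a limit set $L$, generated by $\{y_k\}$. Say that $l\in L$ \textit{links} the reals $s,s'$ if $|s-s'|<\delta/2$ and both $s+l$ and $s'+l$ lie in $B^*$. For any $s$, $L+s$ is a limit set, so $L\cap(B^*-s)$ is non-negligible. By (F2), $s$ is therefore linked to all points near enough to it. As $\R$ is connected, any two reals are joined by a finite chain of linked points.

Let $t,t'\in B^*$ and $l,l'\in L$, with $y_k-c_{n_k}\to l$ and $y_k-c_{m_k}\to l'$. We claim that $A_{n_k}A_{m_k}^{-1}$ converges to a matrix $P$ with
\begin{equation}
Pe^{(z+l')Q}w(t')=e^{(z+l)Q}w(t)\qquad(z\in\R).\label{chain}
\end{equation}
Join $s_0:=t-l$ to $s_r:=t'-l'$ by a chain in which $l_i$ links $s_{i-1}$ and $s_i$ $(1\le i\le r)$. Put $l_0:=l$ and $l_{r+1}:=l'$. Choose indices $n^i_k$ with $y_k-c_{n^i_k}\to l_i$, taking $n^0_k=n_k$ and $n^{r+1}_k=m_k$.

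For $0\le i\le r$, both $s_i+l_i$ and $s_i+l_{i+1}$ lie in $B^*$. So $d_i:=l_i-l_{i+1}\in D$, and $(n^i_k),(n^{i+1}_k)$ is a $d_i$-pair. By Step 1,
\[
A_{n_k}A_{m_k}^{-1}\to P:=M(d_0)M(d_1)\cdots M(d_r).
\]
By (F1), (\ref{shift}) and Step 3,
\[
M(d_i)\,e^{(z+l_{i+1})Q}w(s_i+l_{i+1})=e^{(z+l_i)Q}w(s_i+l_i)
\]
for a non-negligible set of $z$ near $s_i$, and so for all $z$ by analyticity. By (\ref{loc}), $w(s_{i-1}+l_i)=w(s_i+l_i)$ for $1\le i\le r$. So these identities compose to give (\ref{chain}).

First take $l'=l$ and $m_k=n_k$. Then $P=I$, and (\ref{chain}) gives $w(t)=w(t')$ for arbitrary $t,t'\in B^*$. So $w$ is a constant $v$, which proves (a).

The vectors $e^{zQ}v$ span $\mathbb K^p$ by non-degeneracy, so (\ref{chain}) now reads $P=e^{(l-l')Q}$. Given any $d$-pair, with $d$ unrestricted, put $y_k:=c_{n_k}$. Any subsequence has a further one generating a limit set, which contains $l=0$ and $l'=-d$. Hence $A_{n_k}A_{m_k}^{-1}\to e^{dQ}$. By compactness,
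\begin{equation}
A_nA_m^{-1}-e^{(c_m-c_n)Q}\to0\qquad(c_n\to\infty),\label{norm}
\end{equation}
uniformly for $c_m-c_n$ in any bounded set.

\sub{Step 5: interpolation.} By ($W$) no limit set is empty, so $\dist(y,\Gamma)$ is bounded for $y\ge0$. For each integer $j$ choose $n(j)$ with $|c_{n(j)}-j|\le\dist(j,\Gamma)+1$, and put
\[
A(y):=e^{(c_n-y)Q}A_n,\qquad n=n(\lfloor y\rfloor).
\]
With $m=n(\lfloor y+t\rfloor)$, (\ref{norm}) gives
\[
A(y)A(y+t)^{-1}=e^{(c_n-y)Q}A_nA_m^{-1}e^{(y+t-c_m)Q}\to e^{tQ},
\]
locally uniformly in $t$. Likewise, for general $n$ and $m=n(\lfloor c_n\rfloor)$, we have $A_nA(c_n)^{-1}=A_nA_m^{-1}e^{(c_n-c_m)Q}\to I$. This is (b). $\square$

\hd{Proof of Theorem 2.} As ($C$) implies ($W$), we have (a) and (b). By (b), $A_nA(T_nt)^{-1}\to e^{tQ}$. So by (a),
\begin{equation}
A(T_nt)F(T_nt)=[A_nA(T_nt)^{-1}]^{-1}g_n(t)\to v\qquad\text{q.e.\ on }B.\label{red}
\end{equation}
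Apply Proposition 2(a) to $\Delta(y):=|A(y)F(y)-v|$, and let $E$ be the exceptional set. Then $A(y)\tilde F(y)\to v$ as $y\to\infty$ without restriction, and (\ref{main}) follows from (b).

In particular $A(y)F(y+t)-e^{tQ}v\to0$ uniformly over those $t$ in a bounded open interval for which $y+t\notin E$. Such $t$ are dense. So under one-sided continuity the same bound holds throughout the interval. $\square$

\hd{Proof of Theorem 1.} Take $T_nt=t+\log x_n$, $F(y)=f(e^y)$, $p=1$, $G=\R_+$ and $A_n=a_n$, with test set $\log B$. Under (i), Theorem 2 applies, with $Q=\kappa\in\R$ and $v=c>0$. Put $R(e^y):=\tilde F(y)$, or $R:=f$ under one-sided continuity. Then (\ref{main}) gives ($K$) for $R$, (a) gives the form of $g$, and (b) with (\ref{main}) gives $a_nR(x_n)\to c$. This proves (ii) and the final assertions.

Clearly (ii) implies (iii). For a continuous function, a limit off a meagre set is an ordinary limit. So (iii) implies (iv), by the Uniform Convergence Theorem (BGT Th.~1.2.1). Trivially (iv) implies (v).

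If (i) fails, take $f(e^y):=1+\beta(y)$ from Proposition 2(b). Then $f(\lambda x_n)\to1$ for all $\lambda\in B$. But $f(ex)/f(x)$ equals $1/2$ at $x=e^{y_k}$ and $1$ at $x=e^{y_k+1}$, so (v) fails. $\square$

\hd{5. Beurling and general regular variation.}

Let $\varphi:\R_+\to\R_+$ be bounded on bounded sets and \textit{self-equivarying}: $\varphi(x)=O(x)$ and, for some $\rho\ge0$,
\begin{equation}
\varphi(x\circ_\varphi t)/\varphi(x)\to1+\rho t\quad\text{locally uniformly on }\mathbb G_\rho:=\{t:1+\rho t>0\}.\tag{$SE$}
\end{equation}
Put $\psi(t):=\int_0^t\mathrm ds/(1+\rho s)$, a diffeomorphism of $\mathbb G_\rho$ onto $\R$. Let $\{x_n\}$ be positive and unbounded, with limits taken as $x_n\to\infty$, and let $B\subseteq\mathbb G_\rho$. Write ($C_\varphi$) for the condition ($C$) formed with the sets
\[
S_\varphi(y):=\{(y-x_n)/\varphi(x_n):n\in\mathbb N\}
\]
in place of $S(y)$.

\hd{Theorem 3.} \textit{In both the category and the measure case, the following are equivalent. Here $f$ ranges over Baire/measurable functions, $a_n>0$ and $b_n\in\R$.}

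\noindent(i) \textit{($C_\varphi$) holds.}

\noindent(ii) \textit{Whenever $f>0$ and $a_nf(x_n\circ_\varphi t)\to g(t)\in(0,\infty)$ q.e.\ on $B$, one can alter $f$ on a negligible set so that, for some real $\kappa$,}
\[
f(x\circ_\varphi t)/f(x)\to e^{\kappa\psi(t)}\qquad(\text{locally uniformly on }\mathbb G_\rho).
\]
(iii) \textit{Whenever $f$ is real and $a_nf(x_n\circ_\varphi t)+b_n\to g(t)\in\R$ q.e.\ on $B$, with every level set of $g$ negligible, one can alter $f$ on a negligible set so that ($GRV$) holds on $\mathbb G_\rho$, for some $h$ of constant sign and some real $\kappa$, with}
\[
K(t)=\int_0^{\psi(t)}e^{\kappa s}\,\mathrm ds.
\]
\textit{In the category case, if $x_n\uparrow\infty$ and $x_{n+1}-x_n=o(\varphi(x_n))$, these hold for every non-meagre $B$.}

\bigskip
Compare [BinO4, Th.~4 and 5], whose hypotheses include local uniformity and, in the second, a given auxiliary function $h$. Here both belong to the conclusion. The de Haan setting is (iii) with $\varphi(x)=x$.

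\hd{Proof.} We use Bloom's iteration [Blo] and the time-change of [BinO2]. By ($SE$), $\varphi$ is locally bounded away from $0$ on some half-line $[z_0,\infty)$. So the points $z_{j+1}:=z_j+\varphi(z_j)$ tend to $\infty$. Let $\tilde\varphi$ interpolate $\varphi$ linearly between them, and be constant on $(-\infty,z_0]$. By ($SE$) for $0\le t\le1$, $\tilde\varphi\sim\varphi$ and the slopes of $\tilde\varphi$ tend to $\rho$. So $\varphi(x)/x\to\rho$, and $x\circ_\varphi t\to\infty$ locally uniformly on $\mathbb G_\rho$.

The function $\tau(x):=\int_0^x\mathrm ds/\tilde\varphi(s)$ is a $C^1$ diffeomorphism of $\R$. Put $U_x(u):=\tau(x\circ_\varphi t)$, where $u=\psi(t)$. Then, locally uniformly,
\begin{equation}
U_x'(u)=\frac{(1+\rho t)\varphi(x)}{\tilde\varphi(x\circ_\varphi t)}\to1,\qquad\text{so}\qquad\tau(x\circ_\varphi t)-\tau(x)\to\psi(t).\label{time}
\end{equation}
Define a sampling scheme by $T_n0:=\tau(x_n)$ and $T_n':=\min\{2,\max\{\frac12,U_{x_n}'\}\}$. On each bounded interval $T_n=U_{x_n}$ once $x_n$ is large. For bounded $u$, neither $T_nu$ nor $U_{x_n}(u)$ can be large unless $x_n$ is. So in each bounded interval, $S(\tau(y))$ agrees with $\psi(S_\varphi(y)\cap\mathbb G_\rho)$ for large $y$. As $\psi$ and its inverse preserve negligible sets, ($C_\varphi$) for $B$ is ($C$) for $\psi(B)$. The last assertion of the theorem follows from this, since there $c_{n+1}-c_n\to0$ by (\ref{time}).

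Assume (i). Extend $f$ by $1$ on $(-\infty,0]$ and put $f_1:=f\circ\tau^{-1}$. Theorem 2 with $F=f_1$ and $G=\R_+$, followed by (\ref{time}), gives (ii). For (iii), apply Theorem 2 with
\[
F=\begin{pmatrix}f_1\\1\end{pmatrix},\qquad A_n=\begin{pmatrix}a_n&b_n\\0&1\end{pmatrix},\qquad G=\left\{\begin{pmatrix}a&b\\0&1\end{pmatrix}:a>0,\ b\in\R\right\}.
\]
The condition on level sets gives non-degeneracy. Here $Q$ has rows $(\kappa,q)$ and $(0,0)$, say, and $v=(v_1,1)^\top$, so $\tilde F=(\tilde f_1,1)^\top$ with $\tilde f_1=f_1$ q.e. The first coordinate of $e^{uQ}v$ is $v_1+c\int_0^ue^{\kappa s}\mathrm ds$, where $c:=\kappa v_1+q$ is non-zero because $g$ is not q.e.\ constant. If $a(y)$ is the top left entry of $A(y)$, then (\ref{main}) gives
\[
a(y)[\tilde f_1(y+u)-\tilde f_1(y)]\to c\int_0^ue^{\kappa s}\,\mathrm ds\qquad(\text{locally uniformly in }u).
\]
By (\ref{time}), (iii) holds with $h(x):=c/a(\tau(x))$.

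If (i) fails, take $\beta$ from Proposition 2(b). For (ii) use $f_1=1+\beta$ and $a_n=1$. For (iii) use $f_1(y)=y+\beta(y)$, $a_n=1$ and $b_n=-c_n$, so that $g=\psi$. Outside any given negligible set we can choose $\xi_k,\xi_k',\xi_k''$ such that
\[
\tau(\xi_k)-y_k\to0,\qquad\tau(\xi_k')-y_k\to0,\qquad\tau(\xi_k'')-y_k\to2,
\]
and the values of $\beta\circ\tau$ at these points tend to $1,0,0$. By (\ref{time}), $\xi_k'=\xi_k\circ_\varphi t_k'$ and $\xi_k''=\xi_k\circ_\varphi t_k''$ with $t_k'\to0$ and $t_k''\to\psi^{-1}(2)$. In the first example $f(\xi_k')/f(\xi_k)\to1/2$, whereas (ii) requires the limit $1$. In the second, $[f(\xi_k')-f(\xi_k)]/[f(\xi_k'')-f(\xi_k)]\to-1$, whereas (iii) requires the limit $0$. $\square$

\hd{6. Measure versions.}

We return to the Karamata setting, with negligible now meaning null.

\hd{Theorem 1M.} \textit{Let $X=\{x_n\}\subseteq\R_+$ be unbounded, with limits taken as $x_n\to\infty$, and let $B\subseteq\R_+$. The following are equivalent.}

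\noindent(i) \textit{For every $y_k\to\infty$, the set of $\lambda\in B$ with $y_k/\lambda\in\overline X$ for infinitely many $k$ is non-null.}

\noindent(ii) \textit{Every measurable $f$ satisfying ($KC$) equals a regularly varying function almost everywhere.}

\noindent(iii) \textit{Every measurable $f$ satisfying ($KC$) is quasi regularly varying.}

\noindent\textit{When these hold, $g(\lambda)=c\lambda^\kappa$ a.e.\ on $B$, for one constant $c$.}

\hd{Proof.} Condition (i) is ($C$) for $T_nt=t+\log x_n$. So Theorem 2 gives (ii) and the form of $g$, as in the proof of Theorem 1, and (ii) implies (iii). If (i) fails, $f(e^y):=1+\beta(y)$ satisfies ($KC$) off a null set $N$ of $\lambda$. Resetting $f$ to $1$ on the null set $\bigcup_nx_nN$ secures ($KC$) on all of $B$. The ratio $f(ex)/f(x)$ agrees a.e.\ with a continuous function that has no limit, so (iii) fails. $\square$

\bigskip
For $X=\mathbb Q_+$ this strengthens [BinO4, Th.~1M]. Theorems 1 and 1M also show that, for limits $g$ arising in Kendall's theorem, the multiple constancy of $g(\lambda)\lambda^{-\kappa}$ allowed for in [BinO4, \S\,7] does not occur.

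If the sequence $\{x_n\}$ tends to $\infty$, then $\overline X$ is countable and (i) fails for every $B$; for $x_n=n$ compare the example of R.~O. Davies [BinO1, Th.~4.6]. Kendall's theorem nevertheless holds for measurable functions along such sequences, with a larger exceptional set whose size we can identify.

\hd{Theorem 4.} \textit{Let $\{x_n\}$ tend to $\infty$.}

\noindent(a) \textit{Suppose that $x_{n+1}/x_n\to1$, that $B$ is non-null, and that $f$ is measurable and satisfies ($KC$). Then $g(\lambda)=c\lambda^\kappa$ a.e.\ on $B$, and there is a measurable regularly varying $R$ of index $\kappa$ with $a_n\sim c/R(x_n)$ and}
\[
|\{u\le x:f(u)\ne R(u)\}|=o(x).
\]
(b) \textit{For any $\{x_n\}$ tending to $\infty$ and any function $\omega(x)\to0$, there is a measurable $f:\R_+\to\{1,2\}$, with $f(\lambda x_n)\to1$ for all $\lambda>0$, such that for every measurable regularly varying $R$}
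\[
|\{u\le x:f(u)\ne R(u)\}|\ge x\,\omega(x)\qquad\text{for all large }x.
\]

\hd{Proof.} (a) Work additively, as in the proof of Theorem 1. Condition ($W$) holds, so Proposition 3 applies and gives (\ref{red}). Thus $\Delta(y):=\min\{1,|A(y)F(y)-c|\}$ satisfies $\Delta(c_n+t)\to0$ on a measurable set $B_1$ for which ($W$) holds. We claim that $\int_y^{y+1}\Delta\to0$.

If not, there is $y_k\to\infty$, generating a limit set $L$, such that $\Delta(y_k+\cdot)$ converges weak-$*$ in $L^\infty(\R)$ to a non-zero $\chi\ge0$. Let $l\in L$, with $y_k-c_{n_k}\to l$. Since translation is continuous in $L^1$, $\Delta(c_{n_k}+\cdot)\to\chi(\cdot-l)$ weak-$*$. So $\chi=0$ a.e.\ on $B_1-l$. Now take a density point $s$ of $\{\chi>0\}$. By ($W$) for $L+s$, there is $l\in L$ with $s+l\in B_1^*$. Then $s$ is also a density point of $B_1-l$, a contradiction.

Put $\varepsilon_j:=(\int_j^{j+1}\Delta)^{1/2}$ and $E:=\{y\ge0:\Delta(y)>\varepsilon_{\lfloor y\rfloor}\}$. Then $|E\cap[j,j+1)|\le\varepsilon_j\to0$, so $\exp E$ has measure $o(x)$ in $(0,x]$. Also $A(y)F(y)\to c$ off $E$. Define $R(e^y):=F(y)$ off $E$ and $R(e^y):=c/A(y)$ on $E$. Then $A(y)R(e^y)\to c$, and the assertions follow from Proposition 3.

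(b) Write $c_n:=\log x_n$, and $\|\cdot\|$ for the distance to $\mathbb Z$. Choose integers $Y_2<Y_3<\cdots$ with $\omega(x)\le e^{-2}2^{1-j}$ for $\log x\ge Y_j$. Dirichlet's theorem on simultaneous approximation gives integers $q_j\ge1$ with $\|q_jc_n\|<2^{-j}$ for the finitely many $n$ with $c_n\le Y_{j+1}+j$. Put
\[
E_j:=\{y\in[Y_j,Y_{j+1}):\|q_jy\|<2^{-j}\}\qquad(j\ge2).
\]
If $|t|\le j$ and $c_n+t\in E_j$ for some $n$, then $\|q_jt\|<2^{1-j}$. By the Borel--Cantelli lemma, for $t$ off a null set $N$ this happens for only finitely many $j$. So with
\[
E:=\bigcup\nolimits_jE_j\setminus\bigcup\nolimits_n(c_n+N),\qquad f(e^y):=1+\mathbf 1_E(y),
\]
we have $f(\lambda x_n)\to1$ for every $\lambda>0$.

For an integer $i\in[Y_j,Y_{j+1})$, $f(e^y)$ takes each of the values $1,2$ on a subset of $[i,i+1)$ of measure at least $2^{1-j}$. For large $i$, $R(e^y)$ omits one of these values on $[i,i+1)$: this follows from ($K$) if the index is $0$, and otherwise $R$ tends to $0$ or $\infty$. Take $i=\lfloor\log x\rfloor-1$. Then $f\ne R$ on a subset of $(0,x]$ of measure at least $e^i2^{1-j}\ge x\,\omega(x)$. $\square$

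\hd{7. The character of the criterion.}

Admissibility is a Borel condition on $\{x_n\}$, whereas Theorem 1(i) quantifies over all sequences $\y$. That quantifier cannot be removed.

\hd{Theorem 5.} \textit{Let $B\subseteq\R_+$ be Baire and non-meagre. The sequences $x_n\to\infty$ for which the statements of Theorem 1 hold form a complete coanalytic subset of $\R_+^{\mathbb N}$. In particular this set is not Borel.}

\hd{Proof.} Work additively. As $\Lambda(\y)$ is closed, $B\cap\Lambda(\y)$ is non-meagre iff $\Lambda(\y)$ contains a rational interval lying in the open set $B^*$. This is a Borel condition on $(\{c_n\},\y)$, so the set in question is coanalytic.

For completeness we use a theorem of Hurewicz (see [Kec, \S\S\,27, 33]): among the non-empty pruned binary trees, those all of whose branches have only finitely many ones form a complete coanalytic set. Take a compact interval $J\subseteq B^*$, of length $2\ell>0$. For a finite or infinite binary word $\sigma$ put
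\[
P_\sigma:=\Big\{\ell\sum\nolimits_{1\le j\le|\sigma|}\epsilon_j2^{-j}:\ \epsilon_j\in\{0,1\},\ \epsilon_j=0\text{ whenever }\sigma(j)=1\Big\}\subseteq[0,\ell].
\]
Words agreeing in their first $m$ places give sets within Hausdorff distance $\ell2^{-m}$. For an infinite word $z$, the compact set $P_z$ contains an interval if $z$ has finitely many ones, and is null otherwise.

Given a tree, list its words by length and then lexicographically, and repeat the $k$th word $k$ times. Call the resulting list $\sigma_1,\sigma_2,\dots$. Let $\{c_n\}$ enumerate $\bigcup_i(i\ell+P_{\sigma_i})$ in increasing order. This sequence tends to $\infty$ and depends continuously on the tree.

Suppose every branch has finitely many ones, and let $y_k\to\infty$. For large $k$ choose $i_k$ with $y_k-i_k\ell-[0,\ell]\subseteq J$. Along a subsequence, $y_k-i_k\ell$ tends to some $a$ and $\sigma_{i_k}$ converges to a branch $z$. Then $\Lambda(\y)\supseteq a-P_z$, which contains a subinterval of $J$. So ($C$) holds.

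Suppose instead that a branch $z$ has infinitely many ones. Let $i_k$ be a middle index of the run of repetitions of $z|k$, and put $y_k:=i_k\ell$. The lengths of these runs tend to $\infty$, so $\Lambda(\y)=\ell\mathbb Z-P_z$. This is closed and null, hence meagre, and ($C$) fails. $\square$

\hd{8. Complements.}

\medskip\noindent8.1 \textit{Non-degeneracy.} Suppose that $\dist(y,\Gamma)\to0$ and $B$ is Baire/measurable. Then in \S\,4 it is enough that no proper subspace contain $g(t)$ for q.e.\ $t\in B$. Indeed, the essential range of $g$ then contains a basis. The preimages $X_1,\dots,X_p$ of small balls about its members are non-negligible, and any choice of $t_i\in X_i$ gives a basis $\{g(t_i)\}$. By (F2) applied to each $X_i$, Steps 1 and 2 go through for small $d$.

Now $d$-pairs exist for every $d$, and each can be subdivided into finitely many pairs with small differences. So $A_{n_k}A_{m_k}^{-1}\to e^{dQ}$ for every $d$-pair, and Proposition 1 gives (\ref{shift}) with $M(d)=e^{dQ}$ for all $d$. Step 3, with $\delta$ arbitrarily large, yields $g(t)=e^{tQ}v$ q.e. This is non-degenerate by analyticity. In particular, if $x_n\uparrow\infty$ with $x_{n+1}-x_n=o(\varphi(x_n))$ and $B$ is Baire/measurable, Theorem 3(iii) needs only that $g$ not be q.e.\ constant.

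\medskip\noindent8.2 \textit{Other normings.} With $p=1$ and $G=\mathbb C\setminus\{0\}$, Theorem 2 removes positivity from Theorem 1: $f$, $a_n$ and $\kappa$ may be complex, provided $g\ne0$. With $G$ a group of triangular matrices, (\ref{main}) is a relation of the kind studied in regular variation of higher order [OmeS].

\medskip\noindent8.3 \textit{Category against measure.} Let $B$ be measurable and $\mu$ a finite measure equivalent to Lebesgue measure. By the lemmas of Fatou and Borel--Cantelli, the measure form of ($C$) is equivalent to
\[
\liminf\nolimits_{y\to\infty}\mu(B\cap\overline{S(y)})>0.
\]
So here the quantifier over sequences can be eliminated, in contrast with Theorem 5.

\medskip\noindent8.4 \textit{The hypothesis of Theorem 4.} The proof of (a) uses only ($W$), so it applies also to the example in part (d) of the Corollary, when $b>5a$. Part (b) shows that the conclusion of (a) is best possible. We do not claim that ($W$) is necessary for it.

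\hd{References}

\rf{Bal} A. A. Balkema, \textsl{Monotone transformations and limit laws}. Math. Centre Tracts \textbf{45}, Amsterdam, 1973.
\rf{BinGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \textsl{Regular variation}. 2nd ed., Cambridge Univ. Press, 1989.
\rf{BinO1} N. H. Bingham and A. J. Ostaszewski, Kingman, category and combinatorics. In \textsl{Probability and mathematical genetics}, LMS Lecture Notes \textbf{378} (2010), 135--168; arXiv:1003.4673.
\rf{BinO2} N. H. Bingham and A. J. Ostaszewski, Beurling slow and regular variation. \textsl{Trans. London Math. Soc.} \textbf{1} (2014), 29--56.
\rf{BinO3} N. H. Bingham and A. J. Ostaszewski, General regular variation, Popa groups and quantifier weakening. arXiv:1901.05996.
\rf{BinO4} N. H. Bingham and A. J. Ostaszewski, Sequential regular variation: extensions of Kendall's theorem. \textsl{Quart. J. Math.} \textbf{71} (2020), 1171--1200; arXiv:1901.07060.
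\rf{Blo} S. Bloom, A characterization of B-slowly varying functions. \textsl{Proc. Amer. Math. Soc.} \textbf{54} (1976), 243--250.
\rf{Cro} H. T. Croft, A question of limits. \textsl{Eureka} \textbf{20} (1957), 11--13.
\rf{FehLT} L. Feh\'er, M. Laczkovich and G. Tardos, Croftian sequences. \textsl{Acta Math. Hungar.} \textbf{56} (1990), 353--359.
\rf{Kec} A. S. Kechris, \textsl{Classical descriptive set theory}. Springer, 1995.
\rf{Ken} D. G. Kendall, Delphic semi-groups, infinitely divisible regenerative phenomena, and the arithmetic of $p$-functions. \textsl{Z. Wahrsch. verw. Geb.} \textbf{9} (1968), 163--195.
\rf{Kin1} J. F. C. Kingman, Ergodic properties of continuous-time Markov processes and their discrete skeletons. \textsl{Proc. London Math. Soc.} (3) \textbf{13} (1963), 593--604.
\rf{Kin2} J. F. C. Kingman, A note on limits of continuous functions. \textsl{Quart. J. Math.} (2) \textbf{15} (1964), 279--282.
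\rf{MeeS} M. M. Meerschaert and H.-P. Scheffler, \textsl{Limit distributions for sums of independent random vectors}. Wiley, 2001.
\rf{OmeS} E. Omey and J. Segers, Generalised regular variation of arbitrary order. arXiv:0901.1468.
\rf{Oxt} J. C. Oxtoby, \textsl{Measure and category}. 2nd ed., Springer, 1980.
\rf{Vin} V. A. Vinokurov, On the limit at infinity of a continuous function (Russian). \textsl{Mat. Zametki} \textbf{1} (1967), 277--282.

\end{document}
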